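# Compact spaces omitting cardinals, and Mahlo cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is consistent with GCH that every compact Hausdorff space with at least $\aleph_2$ points has a closed subspace with exactly $\aleph_2$ points. The exact consistency strength of this statement is a Mahlo cardinal. Under GCH, the same statement for all double successors at once has the strength of a proper class of Mahlo cardinals.

## §0 Introduction

A space $X$ *omits* the infinite cardinal $\kappa$ if $|X|>\kappa$ and no closed subspace of $X$ has cardinality $\kappa$. The problem of which cardinals a compact (Hausdorff) space can omit goes back to Hajnal and Juhász [HJ76], [Ju77]; see also [JuNy89].

The space $\beta\omega$ omits all infinite cardinals below $2^{2^{\aleph_0}}$, and by Juhász and Shelah [JuSh:612] every singular cardinal is omitted by some compact space. In the other direction, Juhász [Ju93] proved that for regular $\kappa>\aleph_0$, a compact space with more than $\kappa$ points has a closed subspace of size between $\kappa$ and $\sum_{\theta<\kappa}2^{2^\theta}$. Under GCH this rules out omitting an inaccessible, or two consecutive uncountable regular cardinals. Shelah [Sh:606] showed that compactness is essential here: for every infinite $\lambda$, some space with a clopen basis omits all of $[\lambda,2^{2^\lambda})$.

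These results leave the question of a single successor cardinal, the first case being $\aleph_2$. Does compactness prevent it from being omitted, or is there a compact example in ZFC, or at least under GCH? We prove the following.

**0.1 Theorem.** *The following are equiconsistent over ZFC:*

- *(a) there is a Mahlo cardinal;*
- *(b) no compact space omits $\aleph_2$;*
- *(c) GCH holds and no compact space omits $\aleph_2$.*

**0.2 Theorem.** *The following are equiconsistent over ZFC:*

- *(a) there is a proper class of Mahlo cardinals;*
- *(b) GCH holds and no compact space omits any cardinal $\theta^{++}$, $\theta\ge\aleph_0$.*

In §1 we deal with one cardinal. The main point is a dichotomy in the spirit of Bourgain, Fremlin and Talagrand [BFT78], with no definability assumption on the space. After a Mahlo cardinal is Lévy collapsed to $\aleph_2$, every compact space of density $\aleph_1$ has at most $2^{\aleph_1}$ points or contains $\beta\omega$. In §2 we treat all double successors together.

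In §3 we show that the large cardinals are needed: if $2^\theta=\theta^+$ and $\theta^{++}$ is not Mahlo in $L$, then some compact space omits $\theta^{++}$. Successors of singular cardinals are not settled here.

## §1 One cardinal

**1.1 Theorem.** *Assume $\theta=2^{<\theta}\ge\aleph_0$, $\lambda=\theta^+=2^\theta$, and $\kappa>\lambda$ is Mahlo. After forcing with $\mathrm{Col}(\lambda,{<}\kappa)$:*

1. *every compact space of density $\le\lambda$ has at most $2^\lambda$ points or contains a copy of $\beta\theta$;*
2. *no compact space omits $\lambda^+$.*

*Proof.* In the extension $2^\theta=\lambda$ and $2^\lambda=\lambda^+=\kappa$.

**Stage A: Definition.** Let $(*)_\lambda$ say that for every ultrafilter $u$ on $\lambda$ and every subtree $T\subseteq{}^{<\lambda}3$, one of the following holds.

- (i) There are $Y\in[\lambda]^{\le\theta}$ and $t_s\in T$ $(s\in{}^\theta2)$, all defined on $Y$, such that for each finite partial function $\varepsilon$ from ${}^\theta2$ to $2$, some $d\in Y$ satisfies $t_s(d)=\varepsilon(s)$ for all $s\in\operatorname{dom}\varepsilon$.
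- (ii) There is $v\subseteq u$ with $|v|\le\lambda$ such that no $\lambda$-branch of $T$ takes both values $0$ and $1$ on every member of $v$.

**Stage B: The principle suffices.** We deduce (1) and (2) from $(*)_\lambda$, $2^\theta=\lambda$ and $2^\lambda=\lambda^+$.

Let $\{x_d:d<\lambda\}$ be dense in the compact space $X$. For $A\subseteq\lambda$ let $\operatorname{cl}(A)$ be the closure of $\{x_d:d\in A\}$. Put
$$T=\{t\in{}^{<\lambda}3:\operatorname{cl}(t^{-1}\{0\})\cap\operatorname{cl}(t^{-1}\{1\})=\emptyset\}.$$

Suppose (i) holds for $T$, and let $K_s^\ell=\operatorname{cl}(t_s^{-1}\{\ell\})$. The sets $K^0_s,K^1_s$ are disjoint, so they define a continuous map from $\bigcap_s(K_s^0\cup K_s^1)$ to the Cantor cube of weight $2^\theta$. This map is onto by (i) and compactness. The cube contains $\beta\theta$, which is projective, so $X$ contains $\beta\theta$.

Suppose (i) fails. For each $x\in X$ choose an ultrafilter $u_x$ along which $\langle x_d:d<\lambda\rangle$ converges to $x$, and take $v_x\subseteq u_x$ as in (ii). Then
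$$\bigcap\{\operatorname{cl}(A):A\in v_x\}=\{x\}.$$
Indeed, suppose $y\neq x$ also lies in the intersection. Take neighbourhoods $U_0$ of $x$ and $U_1$ of $y$ with disjoint closures. Put $b(d)=\ell$ if $x_d\in U_\ell$, and $b(d)=2$ otherwise. Then $b$ is a branch of $T$ contradicting (ii). So $x\mapsto v_x$ is one-to-one, and $|X|\le(2^\lambda)^\lambda=2^\lambda$. This proves (1).

For (2), suppose a compact $X$ omits $\lambda^+$. As $|\beta\theta|=\lambda^+$, it contains no copy of $\beta\theta$. By (1), every subset of size $\le\lambda$ has closure of size $\le\lambda^+$, hence of size $\le\lambda$.

If $X$ has tightness $\le\lambda$, the closure of any one-to-one $\lambda^+$-sequence is the union of the closures of its proper initial segments. So it has size $\lambda^+$, a contradiction.

Otherwise $X$ contains a free sequence of length $\lambda^+$, since the tightness of a compact space is the supremum of the cardinalities of its free sequences (Arhangel'skiĭ; see [Ju80]). By [JuSz92], a compact space with a free sequence of uncountable regular length has a convergent free sequence of that length. The closure of this sequence consists of its limit and the closures of its proper initial segments. Again it has size $\lambda^+$.

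**Stage C: The principle holds.** Let $\mathbb P_\alpha=\mathrm{Col}(\lambda,{<}\alpha)$, let $G\subseteq\mathbb P_\kappa$ be generic, and put $G_\alpha=G\cap\mathbb P_\alpha$. Let $u=\dot u^G$ and $T$ be given.

For every nice name $\tau$ for a subset of $\lambda$, fix in $V$ a maximal antichain deciding "$\tau\in\dot u$". By the $\kappa$-c.c., for a club of $\alpha<\kappa$ the antichains attached to $\mathbb P_\beta$-names, $\beta<\alpha$, all lie in $\mathbb P_\alpha$. As $\kappa$ is Mahlo and $T$ is coded by a subset of $\lambda$, we can choose an inaccessible $\alpha>\lambda$ in this club with $T\in W=V[G_\alpha]$.

By the $\alpha$-c.c., every subset of $\lambda$ in $W$ has a nice $\mathbb P_\beta$-name for some $\beta<\alpha$. So $v=u\cap W$ belongs to $W$, and is an ultrafilter there. In $V[G]$ it has size $\le\lambda$.

Assume that $v$ does not witness (ii). The extension from $W$ to $V[G]$ is by a ${<}\lambda$-closed forcing. Some condition $q^*$ of it forces that $\dot b$ is a branch of $T$ taking both values $0,1$ on every member of $v$.

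Work in $W$. For $q\le q^*$ and $\ell<2$ put
$$A_\ell(q)=\{d<\lambda:\text{some }q'\le q\text{ forces }\dot b(d)=\ell\}.$$
Then $A_\ell(q)\in v$, since $q$ forces that $\dot b$ omits the value $\ell$ on its complement. Hence:

$(\otimes)$ given $q_1,\dots,q_n\le q^*$ and $\ell_1,\dots,\ell_n<2$, there are a single $d<\lambda$ and conditions $q_k'\le q_k$ with $q'_k\Vdash\dot b(d)=\ell_k$.

We build a tree of conditions, as in Silver's argument on Kurepa trees [Si71]. By induction on $\xi<\theta$ we choose $q_s\le q^*$ for $s\in{}^\xi2$. Start with a lower bound of $\{q_{s\restriction\zeta}:\zeta<\xi\}$ for each $s$. Then run through the at most $\theta$ finite partial functions $\varepsilon$ from ${}^\xi2$ to $2$. For each of them use $(\otimes)$ to find $d_\varepsilon$ and to extend the current condition at each $s\in\operatorname{dom}\varepsilon$ so that it forces $\dot b(d_\varepsilon)=\varepsilon(s)$. Take lower bounds at limit steps and at the end.

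Let $Y$ be the set of all the $d_\varepsilon$. Then $|Y|\le\theta$, so $Y\subseteq\gamma$ for some $\gamma<\lambda$. For $s\in{}^\theta2$ take a lower bound of $\{q_{s\restriction\xi}:\xi<\theta\}$ which decides $\dot b\restriction\gamma$, say as $t_s\in T$. Finitely many distinct members of ${}^\theta2$ have distinct restrictions to some $\xi<\theta$, so (i) holds. $\square_{1.1}$

## §2 All double successors

**2.1 Theorem.** *If a proper class of Mahlo cardinals is consistent, then so is GCH together with "$(*)_\lambda$ for every infinite successor cardinal $\lambda$". In such a model, clauses (1) and (2) of 1.1 hold for every such $\lambda$.*

*Proof.* The second sentence follows from Stage B of 1.1.

**Stage A: Preservation.** If $2^\lambda=\lambda^+$, then ${<}\lambda^+$-closed forcing preserves $(*)_\lambda$.

Such a forcing adds no trees $T$ and no branches. Suppose (i) fails for $T$, and $q$ forces that $\dot u$ is an ultrafilter on $\lambda$. Build a decreasing sequence $\langle q_\xi:\xi<\lambda^+\rangle$ below $q$ deciding each statement "$A\in\dot u$", $A\subseteq\lambda$. The decisions form an ultrafilter in the ground model. Let $v$ witness (ii) for it. As $|v|\le\lambda$, some $q_\xi$ forces $v\subseteq\dot u$, as required.

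**Stage B: The iteration.** We may assume GCH, by passing to $L$. We may also assume that no inaccessible is a limit of Mahlo cardinals, by cutting the universe at the first one.

Let $\lambda_0=\aleph_1$ and let $\lambda_{i+1}$ be the first Mahlo cardinal above $\lambda_i$. For limit $i$ let $\lambda_i=\mu_i^+$, where $\mu_i=\sup_{j<i}\lambda_j$; note that $\mu_i$ is singular.

Let $\langle\mathbb R_i:i\in\mathrm{On}\rangle$ be the full support iteration of the collapses $\mathrm{Col}(\lambda_i,{<}\lambda_{i+1})$. Then $\mathbb R_i$ has a dense subset of size $\le\lambda_i$, and the rest of the iteration is forced to be ${<}\lambda_i$-closed. So the class forcing preserves ZFC, and $\lambda_{i+1}$ is Mahlo in $V^{\mathbb R_i}$.

By induction, in $V^{\mathbb R_i}$ the uncountable cardinals $\le\lambda_i$ are the $\lambda_j$ and $\mu_j$ for $j\le i$, and GCH holds below $\lambda_i$. The successor step is the usual computation for the Lévy collapse. For limit $i$, each sequence of ordinals of length $<\mu_i$ lies in some $V^{\mathbb R_j}$, $j<i$, which is an extension by a forcing of size $<\mu_i$. Hence $\mu_i^+$ is preserved and $\mu_i^{\operatorname{cf}\mu_i}=\mu_i^+$. As $\mu_i$ is strong limit, $2^{\mu_i}=\mu_i^+$.

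So the final model satisfies GCH, and its infinite successor cardinals are the $\lambda_i$. The principle $(*)_{\lambda_i}$ holds in $V^{\mathbb R_{i+1}}$ by Stage C of 1.1, and in $V^{\mathbb R_{i+2}}$ by Stage A. The remaining forcing adds no subsets of $\lambda_i$ or of $\mathcal P(\lambda_i)$. $\square_{2.1}$

## §3 The converse and the full result

**3.1 Theorem.** *Assume $\theta\ge\aleph_0$, $\lambda=\theta^+=2^\theta$, and $\kappa=\lambda^+$ is not Mahlo in $L$. Then there is a compact space $X$ with a clopen basis, of density $\le\lambda$ and size $\ge2^\kappa$, such that every closed subspace with more than $\lambda$ points maps continuously onto $X$. In particular $X$ omits every cardinal in $[\kappa,2^\kappa)$.*

The idea of blowing up points to destroy unwanted closed sets is Fedorchuk's [Fe76]. Stages C–E adapt Jensen's proof of square [Je72], in the form using Silver machines [BL80]. The behaviour under collapses which we need is akin to the condensation coherence of [DJS85].

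*Proof.*

**Stage A: What we shall construct.** We shall find a set $D$ of size $\le\lambda$, a subalgebra $\mathcal B\subseteq\mathcal P(D)$ with Stone space $Z$, and a family $\mathcal G$ of functions from $D$ to $\lambda$.

Say that two functions *agree at* $z\in Z$ if they agree on a member of $z$. Say that $g$ *has value $i$ at* $z$ if it is constantly $i$ on a member of $z$. The demands are:

- (a) $|Z|\ge2^\kappa$.
- (b) For each $z\in Z$ there is $\mathcal G_z\in[\mathcal G]^{\le\theta}$ such that every $g\in\mathcal G$ has a value at $z$ or agrees at $z$ with a member of $\mathcal G_z$.
- (c) If $Z'\subseteq Z$ and $|Z'|>\lambda$, then some $g\in\mathcal G$ has $\lambda$ different values at points of $Z'$.

**Stage B: This suffices.** By Sierpiński's argument there are $f_i:\lambda\to D$ $(i<\theta)$ such that every $A\in[\lambda]^\lambda$ has $f_i[A]=D$ for some $i$. To see this, list ${}^\theta D$ as $\{y_\xi:\xi<\lambda\}$. For $0<\alpha<\lambda$ fix a surjection $k_\alpha:\theta\to\alpha$, and put $f_i(\alpha)=y_{k_\alpha(i)}(i)$. If $A$ were a counterexample, some $\xi$ would satisfy $y_\xi(i)\notin f_i[A]$ for all $i$. Any $\alpha\in A$ above $\xi$ refutes this.

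Extend maps of $D$ continuously to $\beta D$, and let $\rho:\beta D\to Z$ be the restriction map. Let $\mathcal S_n$ be the set of compositions of at most $n$ maps of the form $f_i\circ g$ with $g\in\mathcal G$, so $\mathcal S_0=\{\mathrm{id}\}$. Let $\mathcal S=\bigcup_n\mathcal S_n$. Put
$$\Phi_n(u)=\langle\rho(h(u)):h\in\mathcal S_n\rangle,\qquad\Phi(u)=\langle\rho(h(u)):h\in\mathcal S\rangle,\qquad X=\Phi[\beta D]\subseteq Z^{\mathcal S}.$$
Then $X$ is compact, has a clopen basis, has density $\le\lambda$, and maps onto $Z$. For $h\in\mathcal S$ the map $\Phi(u)\mapsto\Phi(h(u))$ is well defined and continuous, since it is a shift of coordinates.

We show by induction on $n$:

$(\oplus)$ if $K\subseteq\beta D$ is closed and $|\Phi_n[K]|>\lambda$, then $h[K]=\beta D$ for some $h\in\mathcal S$.

If $|\rho[K]|>\lambda$, then by (c) and the choice of the $f_i$, some $(f_i\circ g)[K]$ contains $D$. Being closed, it equals $\beta D$. This covers $n=0$.

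Otherwise $n>0$, and for some $z$ the closed set $K'=K\cap\rho^{-1}\{z\}$ has $|\Phi_n[K']|>\lambda$. By (b), for $u\in K'$ the point $\Phi_n(u)$ is determined by
$$\langle\Phi_{n-1}((f_i\circ g)(u)):i<\theta,\ g\in\mathcal G_z\rangle.$$
As $\lambda^\theta=\lambda$, the induction hypothesis applies to one of the closed sets $(f_i\circ g)[K']$. This proves $(\oplus)$.

Now let $Y\subseteq X$ be closed with $|Y|>\lambda$. As $\lambda^{\aleph_0}=\lambda$, we can apply $(\oplus)$ to $K=\Phi^{-1}[Y]$ for some $n$. The resulting shift maps $Y$ onto $X$.

**Stage C: The machine.** We use Silver's machine for $L$; see [De84, Ch. IX] and [Ma90]. It is a structure $M=(\mathrm{On},<,h_n)_{n<\omega}$ with partial finitary functions $h_n$. Let $M^a$ be its restriction to the ordinal $a$, values $\ge a$ being undefined. Let $M^a[A]$ be the closure of $A\cap a$ in $M^a$. The following hold in $V$.

- **Condensation.** Every subalgebra of $M^a$ is isomorphic to $M^{\bar a}$, where $\bar a$ is its order type.
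- **Finiteness.** For each $a$ there is a finite $w\subseteq a$ such that $M^{a+1}[A]\subseteq M^a[A\cup w]\cup\{a\}$ for all $A$.
- **Skolem property**, in the only form we need. If a limit ordinal $\beta$ is singular in $L$, then $M^b[\sigma\cup p]\cap\beta$ is cofinal in $\beta$ for some $b$, some $\sigma<\beta$ and some finite $p\subseteq b$.

If $Y$ is a subalgebra of $M^a$ with increasing enumeration $\pi$, condensation gives
$$\pi\big[M^{\operatorname{otp}(Y\cap a')}[A]\big]=M^{a'}\big[\pi[A]\big]\qquad(a'\le a,\ A\subseteq\operatorname{otp}Y).\tag{†}$$
For finite $p\subseteq Y$, we call $(\operatorname{otp}Y,\pi^{-1}[p])$ the *collapse* of $(Y,p)$.

Let $\beta$ be a limit ordinal. Call $\gamma\le\beta$ *$(a,p)$-closed in $\beta$* if $M^a[\gamma\cup p]\cap\beta\subseteq\gamma$. These ordinals form a closed set, which shrinks as $a$ grows.

A pair $(b,p)$, with $b\ge\beta$ and $p\subseteq b$ finite, *captures* $\beta$ if the $(b,p)$-closed ordinals below $\beta$ are bounded in $\beta$. If there is such a pair, for example if $\beta$ is singular in $L$, let $(b_\beta,p_\beta)$ be the least one. Here we minimize $b$ first, and we put $q<p$ when $\max(p\triangle q)\in p$. Let $m_\beta<\beta$ be the supremum of the $(b_\beta,p_\beta)$-closed ordinals below $\beta$.

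A *frame* is a tuple $\mathbf x=(\beta,b,p,m,r)$ where $m<\beta\le b$, $\beta$ is a limit, and $p\subseteq b$ and $r\subseteq\beta$ are finite. For $\nu\le\beta$ let

- $a^{\mathbf x}(\nu)$ be the least ordinal which includes $M^b[\nu\cup r\cup p]$;
- $F^{\mathbf x}(\nu)$ be the least ordinal $>m$ which is $(a^{\mathbf x}(\nu),p)$-closed in $\beta$.

Both functions are nondecreasing. Both are continuous, since computations in $M$ are finite.

**3.2 Fact.**

1. *$b_\beta$ is a limit ordinal, and $b_\beta=M^{b_\beta}[\beta\cup p_\beta]$.*
2. *Suppose $(b,p)$ captures $\beta$ and $b=\bigcup_jM^{a_j}[\gamma_j\cup p]$. Suppose the $a_j\le b$ and the $\gamma_j<\beta$ are nondecreasing, $\sup_j\gamma_j=\beta$, and each $\gamma_j$ is $(a_j,p)$-closed. Then $b=b_\beta$.*
3. *Let $\mathbf x=(\beta,b,p,m,r)$ be a frame and $p\subseteq a\le b$. Let $\gamma\le\min(a,\beta)$ be an $(a,p)$-closed limit ordinal including $r\cup\{m\}$. Let $(\bar b,\bar p)$ be the collapse of $(M^a[\gamma\cup p],p)$, and let $\bar{\mathbf x}=(\gamma,\bar b,\bar p,m,r)$. Then $\xi\le\gamma$ is $(\bar b,\bar p)$-closed in $\gamma$ iff it is $(a,p)$-closed in $\beta$. Also $F^{\bar{\mathbf x}}(\nu)=F^{\mathbf x}(\nu)$ whenever $\nu\le\gamma$ and $a^{\mathbf x}(\nu)\le a$.*

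*Proof.* (1) If $b_\beta=a+1$, then $(a,(p_\beta\cap a)\cup w)$ captures $\beta$, where $w$ is given by finiteness. This contradicts minimality. The collapse of $(M^{b_\beta}[\beta\cup p_\beta],p_\beta)$ captures $\beta$ and is at most $(b_\beta,p_\beta)$. So it equals $(b_\beta,p_\beta)$, and (†) gives the second assertion.

(2) Let $a<b$ and let $q\subseteq a$ be finite. For all large $j$ we have $q\cup\{a\}\subseteq M^{a_j}[\gamma_j\cup p]$, and then $\gamma_j$ is $(a,q)$-closed. So $(a,q)$ does not capture $\beta$.

(3) Let $Y=M^a[\gamma\cup p]$, so $Y\cap\beta=\gamma$. By (†), for $a'\le a$ and $\xi\le\gamma$, being $(a',p)$-closed in $\beta$ is the same as being $(\operatorname{otp}(Y\cap a'),\bar p)$-closed in $\gamma$. For $\nu$ as stated, $M^b[\nu\cup r\cup p]=M^a[\nu\cup r\cup p]$. So $a^{\bar{\mathbf x}}(\nu)=\operatorname{otp}(Y\cap a^{\mathbf x}(\nu))$ by (†). Finally $F^{\mathbf x}(\nu)\le\gamma$, and the claim follows. $\square$

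**Stage D: Coherent clubs.** Order the nonempty nonincreasing finite sequences of ordinals lexicographically, a proper initial segment being smaller. This is a well-ordering. For $s=\langle s_0,\dots,s_n\rangle$ put $\hat s=\{s_0,\dots,s_{n-1}\}\cup s_n$, so the last term contributes all its predecessors.

Let $s_\beta$ be the least such $s$ with terms below $\beta$ for which $M^{b_\beta}[\hat s\cup p_\beta]$ is cofinal in $b_\beta$, if there is one. In that case put
$$r_\beta=\{s_0,\dots,s_{n-1}\},\quad\sigma_\beta=s_n,\quad\mathbf x_\beta=(\beta,b_\beta,p_\beta,m_\beta,r_\beta),\quad F_\beta=F^{\mathbf x_\beta}\restriction\sigma_\beta.$$
Call a limit ordinal $\nu<\sigma_\beta$ *new* if $F_\beta(\nu')<F_\beta(\nu)$ for all $\nu'<\nu$.

**3.3 Fact.** *Let $\beta$ be singular in $L$, with $\operatorname{cf}\beta>\omega$. Then $s_\beta$ exists, $\sigma_\beta$ is a limit ordinal, and $F_\beta$ maps $\sigma_\beta$ cofinally into $\beta$. For all large enough new $\nu<\sigma_\beta$, putting $\gamma=F_\beta(\nu)$ and $a=a^{\mathbf x_\beta}(\nu)$, we have:*

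- *$\sigma_\beta<\gamma\le a$, and $(b_\gamma,p_\gamma)$ is the collapse of $(M^a[\gamma\cup p_\beta],p_\beta)$;*
- *$m_\gamma=m_\beta$, $r_\gamma=r_\beta$, $\sigma_\gamma=\nu$ and $F_\gamma=F_\beta\restriction\nu$.*

*Proof.* We drop the indices $\beta$ and $\mathbf x_\beta$. If $p\subseteq a<b$, the $(a,p)$-closed ordinals form a club of $\beta$. This is trivial for $a<\beta$, and follows from the minimality of $b$ otherwise. Hence $\operatorname{cf}b>\omega$: if not, an intersection of countably many such clubs would consist of $(b,p)$-closed ordinals.

As $(b,p)$ captures $\beta$ and $\operatorname{cf}\beta>\omega$, some $M^b[\xi\cup p]$ with $\xi<\beta$ meets $\beta$ cofinally. By the minimality of $b$, this hull is cofinal in $b$. So $s$ exists.

Now $\sigma\ne0$, since $\operatorname{cf}b>\omega$. Also $\sigma$ is not a successor $\xi+1$, since replacing it by the two terms $\xi,\xi$ would lower $s$ without changing $\hat s$. For $\nu<\sigma$ we have $a(\nu)<b$, so $F(\nu)<\beta$. At $\sigma$ the two functions take the values $b$ and $\beta$, so by continuity both are cofinal.

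Take a new $\nu$ so large that $r\cup\{\sigma\}\subseteq\gamma$, $a>m$, and $M^b[\hat{s'}\cup p]$ is bounded below $a$ for each proper initial segment $s'$ of $s$. Then $\gamma\le a$, since if $a<\beta$ then $a$ itself is $(a,p)$-closed. As $\nu$ is new, $\gamma$ and $a$ are limits and $a(\nu')<a$ for $\nu'<\nu$. The set
$$Y=M^a[\gamma\cup p]=\bigcup_{\nu'<\nu}M^{a(\nu')}[F(\nu')\cup p]$$
includes $M^b[\nu\cup r\cup p]$, so it is cofinal in $a$.

Let $\pi$ enumerate $Y$, and let $(\bar b,\bar p)$ be the collapse of $(Y,p)$. By 3.2(3), the $(\bar b,\bar p)$-closed ordinals below $\gamma$ have supremum $m$. So this pair captures $\gamma$, and $b_\gamma=\bar b$ by 3.2(2).

Suppose $p_\gamma<\bar p$, and let $q=\pi[p_\gamma]<p$. By 3.2(1) and (†), $p\subseteq M^b[x\cup q]$ for some finite $x\subseteq\gamma$. Then every $(b,q)$-closed ordinal above $x$ is $(b,p)$-closed, so $(b,q)$ captures $\beta$, a contradiction. Hence $p_\gamma=\bar p$ and $m_\gamma=m$.

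The sequence $s^\nu=\langle s_0,\dots,s_{n-1},\nu\rangle$ gives a hull cofinal in $\bar b$. Let $s''<s^\nu$. Looking at the first difference, we see that $\hat{s''}$ is included in $\hat{s'}$ for a proper initial segment $s'$ of $s$, or in $\nu'\cup r$ for some $\nu'<\nu$. So its hull with $p$ is bounded below $a$, and the collapse of that hull is bounded in $\bar b$. Thus $s_\gamma=s^\nu$, and $F_\gamma=F\restriction\nu$ by 3.2(3). $\square$

Since $\kappa$ is not Mahlo in $L$, there is a club $E\subseteq\kappa\setminus\lambda$ of limit ordinals singular in $L$. By [Je72], the same hypothesis gives $\square_\lambda$. That is, there are clubs $C_\sigma\subseteq\sigma$ of order type $\le\lambda$, for limit $\sigma<\kappa$, such that $C_\nu=C_\sigma\cap\nu$ whenever $\nu$ belongs to the set $c_\sigma$ of limit points of $C_\sigma$ below $\sigma$.

For $\beta<\kappa$ such that $\sigma_\beta$ is defined and is a limit, put
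$$Q_\beta=E\cap\{F_\beta(\nu):\nu\in c_{\sigma_\beta}\text{ and }\nu\text{ is new}\}.\tag{‡}$$

Let $E^*$ be the set of limit points of $E$ of cofinality $\lambda$. For $\beta\in E^*$ we have $\operatorname{cf}\sigma_\beta=\lambda$, so $Q_\beta$ is a club of $\beta$ of type $\lambda$. Enumerate it as $\langle\beta_j:j<\lambda\rangle$, and put $\beta_\lambda=\beta$. Fix $j(\beta)<\lambda$ such that the conclusion of 3.3 applies to $\gamma=\beta_j$ whenever $j(\beta)\le j<\lambda$. Then
$$Q_{\beta_j}=\{\beta_k:k<j\}\qquad\text{for }j(\beta)\le j\le\lambda.$$

**Stage E: Collapsing the clubs.** Let $\mathfrak A$ be $(H(\kappa),\in)$ expanded by a well-ordering and by predicates for $E$, the square sequence and $M^\kappa$. By 3.2(1), $|b_\beta|=|\beta|$. So the objects attached above to $\beta<\kappa$ are definable from $\beta$ in $\mathfrak A$.

If $N\prec\mathfrak A$, then by condensation the machine of the transitive collapse of $N$ is an initial segment of $M$. So this collapse computes hulls, closed ordinals and the functions $F^{\mathbf x}$ correctly.

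For $\xi<\kappa$, let $\operatorname{tr}(N,\xi)$ be the ordinal $\operatorname{otp}(N\cap\xi)$, equipped with the copies on it of $E$ and of the relation "$\nu\in c_\sigma$".

**3.4 Fact.** *Let $\beta\in E^*$, and let $i$ be a limit ordinal with $j(\beta)<i<\lambda$. Let $N\prec\mathfrak A$ have size $\le\theta$ and include $\{\beta_j:j<i\}$. Then $\{\operatorname{otp}(N\cap\beta_j):j<i\}$ belongs to a family of at most $\theta$ sets which depends only on $\operatorname{tr}(N,\beta_i)$.*

*Proof.* Write $\mathbf x_\beta=(\beta,b,p,m,r)$. Write $\beta_j=F_\beta(\nu_j)$ with $\nu_j$ new, and let $a_j=a^{\mathbf x_\beta}(\nu_j)$. A bar denotes the transitive collapse of $N$. Put $\beta^*=\operatorname{otp}(N\cap\beta_i)$. Below, $j$ ranges over $[j(\beta),i)$. By 3.3, $m$, $r$ and $\nu_j$ belong to $N$.

By elementarity and 3.2(1),
$$N\cap b_{\beta_j}=M^{b_{\beta_j}}[(N\cap\beta_j)\cup p_{\beta_j}].$$
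By 3.3 and (†), this algebra is isomorphic to $Y_j=M^{a_j}[(N\cap\beta_j)\cup p]$, with $p_{\beta_j}$ corresponding to $p$. Moreover $Y_j\cap\beta=N\cap\beta_j$.

The union $Y=\bigcup_jY_j$ is a subalgebra of $M^{a_i}$, and $Y\cap\beta=N\cap\beta_i$. Let $(b^*,p^*)$ be the collapse of $(Y,p)$, and let $a_j^*=\operatorname{otp}(Y\cap a_j)$. Under this collapse $Y_j$ becomes $M^{a_j^*}[\bar\beta_j\cup p^*]$. So $\bar\beta_j$ is $(a_j^*,p^*)$-closed in $\beta^*$, and the collapse of $(M^{a_j^*}[\bar\beta_j\cup p^*],p^*)$ is $(\overline{b_{\beta_j}},\overline{p_{\beta_j}})$.

Consider the frame $\mathbf y=(\beta^*,b^*,p^*,\bar m,\bar r)$. By elementarity, no ordinal in $(\bar m,\bar\beta_j)$ is $(\overline{b_{\beta_j}},\overline{p_{\beta_j}})$-closed in $\bar\beta_j$. By 3.2(3), none is $(a_j^*,p^*)$-closed in $\beta^*$. Hence $(b^*,p^*)$ captures $\beta^*$, and 3.2(2) gives
$$b^*=b_{\beta^*}.$$
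Since $M^b[\nu_j\cup r\cup p]\subseteq a_j$, (†) gives $a^{\mathbf y}(\bar\nu_j)\le a_j^*$. So 3.2(3) also gives
$$\overline{F_{\beta_j}}=F^{\mathbf y}\restriction\bar\nu_j.$$

Let $\tau$ be the least ordinal of $N$ which is $\ge\nu_i=\sup_j\nu_j$. It exists and is below $\beta_i$, as $\nu_i<\sigma_\beta<\beta_{j(\beta)}\in N$. If $\tau>\nu_i$, then $\tau$ is a limit and $C_\tau$ is unbounded in $\nu_i$ by elementarity, so $\nu_i\in c_\tau$. In either case $c_{\nu_j}=c_\tau\cap\nu_j$ for all our $j$.

It follows that $\{\bar\beta_k:k<i\}=\bigcup_j\overline{Q_{\beta_j}}$ is obtained by the formula (‡) from $F^{\mathbf y}$, $\overline{c_\tau}$ and the copy of $E$ on $\beta^*$. Now $\operatorname{tr}(N,\beta_i)$ determines $\beta^*$ and $b^*$, and $|b^*|\le\theta$. So only $\theta$ choices of $(p^*,\bar m,\bar r,\bar\tau)$ remain. $\square$

**Stage F: The algebra.** For $0<\xi<\kappa$ let $e_\xi$ be the least surjection from $\lambda$ onto $\xi$, and let $e_0=\emptyset$. For $\eta\in E$ and $\alpha<\lambda$ let $N(\eta,\alpha)$ be the Skolem hull of $\alpha\cup\{\eta\}$ in $\mathfrak A$. The set
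$$W_\eta=\{\alpha<\lambda:N(\eta,\alpha)\cap\lambda=\alpha\}$$
is a club of $\lambda$. If $\alpha\in W_\eta$ and $\zeta\in N(\eta,\alpha)\cap\kappa$, then $N(\eta,\alpha)\cap\zeta=e_\zeta[\alpha]$. If also $\zeta\in E$, then $\alpha\in W_\zeta$ and $N(\zeta,\alpha)\cap\zeta=N(\eta,\alpha)\cap\zeta$.

A *node of length* $\eta\in E$ is a function $t:E\cap\eta\to2$. For $\alpha\in W_\eta$, let $\operatorname{tp}(t,\alpha)$ be the isomorphism type of $N(\eta,\alpha)$ expanded by the constant $\eta$ and the restriction of $t$. Its *level* is $\alpha$, and its *height* is $\operatorname{otp}(N(\eta,\alpha)\cap\eta)$.

The type determines both of these, as well as $\operatorname{tr}(N(\eta,\alpha),\eta)$. It also determines $W_\eta\cap\alpha$ and the types $\operatorname{tp}(t,\alpha')$ for $\alpha'\in W_\eta\cap\alpha$.

Let $D$ be the set of all types, so $|D|\le2^\theta=\lambda$. Order the types of each level by
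$$\operatorname{tp}(t\restriction\zeta,\alpha)\le\operatorname{tp}(t,\alpha)\qquad(\zeta\in E\cap N(\eta,\alpha),\ \zeta\le\eta).$$
This is a well defined tree order. Along it, heights strictly increase and the structures $\operatorname{tr}$ end-extend one another.

Let $D_{<\alpha}$ be the set of types of level $<\alpha$. For a node $t$ of length $\eta$ let
$$U_t=\{d\in D:d\ge\operatorname{tp}(t,\alpha)\text{ for some }\alpha\in W_\eta\}.$$
Let $\mathcal B$ be generated by all the sets $D_{<\alpha}$ and $U_t$.

**3.5 Fact.** *Let $s,t$ be nodes of lengths $\eta,\eta'$, and let $\delta<\lambda$ be a limit. Suppose $\operatorname{tp}(s,\alpha)\le\operatorname{tp}(t,\alpha)$ for all $\alpha$ in a set $A\subseteq W_\eta\cap W_{\eta'}\cap\delta$ cofinal in $\delta$. Then $\operatorname{tp}(s,\delta)\le\operatorname{tp}(t,\delta)$.*

*Proof.* Write $N_\alpha=N(\eta,\alpha)$ and $N'_\alpha=N(\eta',\alpha)$. For $\alpha\in A$ we have an elementary embedding $\varphi_\alpha:N_\alpha\to N'_\alpha$. It fixes $\alpha$ pointwise, maps $N_\alpha\cap(\eta+1)$ onto an initial segment of $N'_\alpha\cap(\eta'+1)$, and carries $s$ into $t$.

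Call $x\in N_\delta$ *stable* if $\varphi_\alpha(x)$ has a constant value $\varphi(x)$ for all large $\alpha\in A$. The stable elements form an elementary submodel including $\delta$, and $\varphi$ is elementary on it. If $\eta$ is stable, then all of $N_\delta$ is, and $\varphi$ witnesses the conclusion.

Otherwise let $\zeta\le\eta$ be the least unstable member of $E\cap N_\delta$. It is a limit point of $E$, as otherwise it would be $\min E$ or definable from its predecessor in $E$. Therefore
$$N_\delta\cap\zeta=\bigcup\{e_\xi[\delta]:\xi\in E\cap N_\delta\cap\zeta\}$$
consists of stable elements, and $\varphi$ maps it onto an initial segment of $N'_\delta\cap\eta'$. Write this segment as $N'_\delta\cap\zeta'$ with $\zeta'\in N'_\delta$. As $E$ is cofinal in it, $\zeta'\in E$ by elementarity.

Let $\ell:\mu\to\zeta$ and $\ell':\mu'\to\zeta'$ be the $<_L$-least cofinal maps from smaller ordinals. The transitive collapses of $N_\delta$ and $N'_\delta$ send $\zeta$ and $\zeta'$ to the same ordinal. By the absoluteness of $<_L$, they send $\ell$ and $\ell'$ to the same function. So $\varphi(\mu)=\mu'$, and $\varphi(\ell(\xi))=\ell'(\varphi(\xi))$ for $\xi\in N_\delta\cap\mu$.

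Let $\alpha\in A$ be so large that $\zeta\in N_\alpha$ and $\zeta'\in N'_\alpha$. Then
$$N_\alpha\cap\zeta=\bigcup\{e_{\ell(\xi)}[\alpha]:\xi\in e_\mu[\alpha]\},$$
and likewise for $N'_\alpha\cap\zeta'$. So $\varphi$ maps the first set onto the second. They thus have the same order type, whence $\varphi_\alpha(\zeta)=\zeta'$. So $\zeta$ is stable, a contradiction. $\square$

**3.6 Fact.** *Every chain of types of one level $\delta$ has size $\le\theta$.*

*Proof.* In a chain of length $\lambda$ the heights are unbounded in $\lambda$. The union of the copies of $E$ along it is then a club of $\lambda$ consisting of ordinals singular in $L$.

The least club of $\lambda$ with this property belongs to every elementary submodel of $\mathfrak A$, so it contains $\delta$. Hence some $L_\xi$, $\xi<\lambda$, contains a witness that $\delta$ is singular. Take a type in the chain of height $>\xi$. The transitive collapse of its hull includes $L_\xi$. But $\delta$ is regular in that collapse, being the image of $\lambda$. $\square$

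We can now describe $Z$. For $z\in Z$ let $\gamma(z)\le\lambda$ be least with $D_{<\gamma(z)}\in z$.

Call $z$ *low* if $\gamma(z)<\lambda$. In this case put $\delta=\gamma(z)$ if this is a limit, and $\delta=\gamma(z)-1$ otherwise. If $U_t\in z$ and $t$ has length $\eta$, then $\delta\in W_\eta$, as $W_\eta$ is closed. Let
$$P(z)=\{\operatorname{tp}(t,\delta):U_t\in z\}.$$
This is a chain: directly if $\gamma(z)$ is a successor, and by 3.5 if it is a limit.

If $\operatorname{tp}(s,\delta)\le\operatorname{tp}(t,\delta)$, then $U_t\subseteq U_s$ on level $\delta$ and on all large enough levels below $\delta$. So $P(z)$ is downward closed, and $z$ is determined by $\gamma(z)$ and $P(z)$. By 3.6 there are at most $\lambda^\theta=\lambda$ low points.

Call $z$ *high* if $\gamma(z)=\lambda$, and let $P(z)=\{t:U_t\in z\}$. If $s\subseteq t$, then $U_t\subseteq U_s$ on all large levels. If $s,t$ are incompatible, they have different restrictions of some common length $\zeta$. For large $\alpha\in W_\zeta$ these have different types of the same height, so $U_s\cap U_t$ is empty on all large levels. Thus $P(z)$ is a downward closed chain of nodes, and it determines $z$.

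Each $U_t$ meets unboundedly many levels. So for every $x:E\to2$ there is a high $z$ with $\bigcup P(z)=x$. This proves (a).

**Stage G: The functions.** Let $t$ be a node of length $\beta\in E^*$, and write $U_t^j=U_{t\restriction\beta_j}$ for $j\le\lambda$.

If $j(\beta)\le j<\lambda$ and $\alpha\in W_{\beta_j}$, then $Q_{\beta_j}\in N(\beta_j,\alpha)$. This set has order type $j$, so $j<\alpha$ and $\{\beta_k:k<j\}\subseteq N(\beta_j,\alpha)$. Hence the sets $U_t^j$, $j(\beta)\le j<\lambda$, decrease and have empty intersection. Define
$$g_t(d)=\begin{cases}0&\text{if }d\in U_t,\\ \min\{j\ge j(\beta):d\notin U_t^j\}&\text{otherwise.}\end{cases}$$
Let $\mathcal G$ be the set of all these $g_t$.

*Demand (b).* Fix $z$, and suppose $g_t$ has no value at $z$. Then $U_t\notin z$. Let $i\in[j(\beta),\lambda]$ be least with $U_t^i\notin z$. It is a limit ordinal above $j(\beta)$, since otherwise $g_t$ would have value $i$ at $z$.

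If $z$ is high, then $P(z)$ consists exactly of the proper initial segments of $t\restriction\beta_i$. So $z$ determines $t\restriction\beta_i$ and $Q_{\beta_i}$, and hence the sequence $\langle U_t^j:j<i\rangle$.

Suppose $z$ is low, with $\delta$ as above. Then $\delta\in W_{\beta_j}$ for all $j<i$, so $i\le\delta$. The increasing union
$$N=\bigcup_{j(\beta)\le j<i}N(\beta_j,\delta)$$
satisfies the hypothesis of 3.4, and $\operatorname{tp}(t\restriction\beta_j,\delta)$ has height $\operatorname{otp}(N\cap\beta_j)$.

These types generate an initial segment of $P(z)$, and this segment determines $\operatorname{tr}(N,\beta_i)$. There are at most $\theta$ initial segments by 3.6, and a member of $P(z)$ is determined by its height. So by 3.4 there are at most $\theta$ possibilities for the sequence of types. This sequence determines $\langle U_t^j\cap D_{<\delta+1}:j<i\rangle$.

In both cases, then, $\langle U_t^j\cap D_{<\gamma(z)}:j<i\rangle$ is one of at most $\theta$ sequences. Suppose $t$ and $t'$ give the same sequence. Then for large $j<i$, the functions $g_t$ and $g_{t'}$ agree on
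$$(D_{<\gamma(z)}\cap U_t^j)\setminus(U_t^i\cup U_{t'}^i\cup U_t\cup U_{t'}),$$
which belongs to $z$. This proves (b).

*Demand (c).* Let $|Z'|>\lambda$. We may assume that all points of $Z'$ are high. Put $x_z=\bigcup P(z)$, a function on an initial segment of $E$. The map $z\mapsto x_z$ is at most two-to-one, and every proper initial segment of $x_z$ lies in $P(z)$.

It suffices to find a node $t$ of length $\beta\in E^*$ such that, for $\lambda$ many $j$, some $z\in Z'$ contains $U_t^j\setminus U_t^{j+1}$. Such a $z$ does not contain $U_t$, so $g_t$ has value $j+1$ at $z$ when $j\ge j(\beta)$.

Let $\Delta(z)$ be the set of $\xi\in\operatorname{dom}x_z$ such that some $x_{z'}$, $z'\in Z'$, agrees with $x_z$ below $\xi$ and takes the other value at $\xi$.

*Case 1: $|\Delta(z_0)|\ge\lambda$ for some $z_0\in Z'$.* Let $\beta$ be the supremum of the first $\lambda$ members of $\Delta(z_0)$, and let $t=x_{z_0}\restriction\beta$. For $\lambda$ many $j$ there is $\xi\in\Delta(z_0)\cap[\beta_j,\beta_{j+1})$. A witness $z'$ for $\xi$ contains $U_t^j\setminus U_t^{j+1}$.

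*Case 2: otherwise.* Code $z\in Z'$ by the values of $x_z$ on $\Delta(z)$, listed in order. There are at most $2^{<\lambda}=\lambda$ codes. Incompatible $x_z,x_{z'}$ have different codes, since their first difference occupies the same position in $\Delta(z)$ and $\Delta(z')$.

So there are $x:E\to2$ and $\Lambda\in[E]^\kappa$ such that each $x\restriction\eta$, $\eta\in\Lambda$, is $x_z$ for some $z\in Z'$. Let $\beta$ be the supremum of the first $\lambda\cdot\lambda$ members of $\Lambda$ (ordinal product), and let $t=x\restriction\beta$.

Every tail of $\Lambda\cap\beta$ has order type $>\lambda$, so $\Lambda\setminus Q_\beta$ is unbounded in $\beta$. Thus for $\lambda$ many $j$ there is $\eta\in\Lambda\cap(\beta_j,\beta_{j+1})$. The corresponding $z$ contains $U_t^j\setminus U_t^{j+1}$.

This proves (c). $\square_{3.1}$

**3.7 Conclusion.** *Theorems 0.1 and 0.2 hold.*

*Proof.* A Mahlo cardinal is Mahlo in $L$. Applying 1.1 over $L$ with $\theta=\aleph_0$ gives a model of 0.1(c), and (c) implies (b).

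Assume 0.1(b). Every infinite closed subspace of $\beta\omega$ has size $2^{2^{\aleph_0}}$, so $2^{2^{\aleph_0}}\le\aleph_2$ and CH holds. By 3.1, $\aleph_2$ is Mahlo in $L$.

One direction of 0.2 is 2.1. Conversely, if 0.2(b) holds, then by 3.1 every $\theta^{++}$ is Mahlo in $L$. $\square$
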